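\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Rooted Complete Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fabila-Monroy and Wood determined the graphs with no $K_4$-minor rooted at four given vertices. The edge-maximal ones are certain planar graphs with cliques attached to their triangles. We extend this theorem in two directions. For every $t\geq4$, each edge-maximal graph with no $K_t$-minor rooted at $t$ given vertices is a $K_{2t-3}$-minor-free graph with cliques attached, each at fewer than $t$ vertices, and $2t-3$ is best possible for every $t$. For $t=4$ we give a complete characterisation when the roots are only required to be independent in a given matroid, for instance to come from four given sets. Here are two consequences: (1) A $t$-connected graph with a $K_{2t-3}$-minor has a $K_t$-minor rooted at any $t$ vertices. (2) A sufficiently large 7-connected graph has a $K_5$-minor rooted at any five vertices, and 7 cannot be replaced by 6.
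\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. A \emph{$K_n$-minor} in a graph $G$ is a family of $n$ disjoint, connected, pairwise adjacent sets of vertices, called its \emph{branch sets}. For $X\subseteq V(G)$, an \emph{$X$-minor} is a $K_{|X|}$-minor with one vertex of $X$ in each branch set. Such a minor is \emph{rooted} at $X$. Fabila-Monroy and Wood \cite{FW} characterised the graphs with no $X$-minor when $|X|=4$; a less precise description is due to Robertson, Seymour and Thomas \cite{RST}. We address the following question.

\medskip{\it What are the obstructions when there are more than four roots, or when the roots may be chosen?}

\medskip Theorem~\ref{thm:MainT} treats every number $t\geq4$ of roots. The obstructions have the same form as in \cite{FW}, with $K_{2t-3}$-minor-free graphs in place of planar graphs, and the number $2t-3$ is exact. The best earlier bound that we know is $2t$, which comes from the argument of Robertson and Seymour \cite[(5.4)]{RS13}. The difference matters for five roots. A theorem of Dvo\v{r}\'ak \cite{Dvorak} implies that connectivity 8 forces every rooted $K_5$-minor. Combining our bound with his theorem and a recent theorem on $K_7$-minors \cite{K7}, we lower this to the optimal value 7 for large graphs.

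Theorem~\ref{thm:MainM} characterises the graphs with no $K_4$-minor whose roots are independent in a given matroid. It covers four fixed roots, which is the case settled in \cite{FW}, as well as roots chosen from one terminal set or from four lists. The case of one terminal set was studied by Groenland, Nederlof and Koana \cite{GNK}; see also \cite{BBHR}.

Neither theorem assumes any connectivity. We begin with the connected cases, in Sections~\ref{sec:t}--\ref{sec:3}, since they contain most of the work. Section~\ref{sec:open} says what is left open.

\section{Background}

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{$t$-expansion} $H^+$ of a graph $H$ is obtained by adding, for each clique $T$ of $H$ with $|T|<t$, a possibly empty clique $Q_T$ of new vertices, each adjacent to all of $T$. The first lemma is Lemma~11 of \cite{FW}, stated for general $t$.

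\begin{lemma}\label{lem:expansion}
Let $X$ be a set of $t$ vertices in a graph $H$. If a $t$-expansion of $H$ contains an $X$-minor, then so does $H$.
\end{lemma}

\begin{proof}
A branch set that meets $Q_T$ also meets the clique $T$. So the branch sets stay connected and pairwise adjacent when they are intersected with $V(H)$.
\end{proof}

The main theorem of \cite{FW} lists six classes of graphs $H$, all of them planar. We use it in the following form.

\begin{lemma}[{\cite[Theorem 15]{FW}}]\label{lem:FW}
If $|X|=4$ and $G$ contains no $X$-minor, then $G$ is a spanning subgraph of a $4$-expansion of a planar graph $H$, where $X\subseteq V(H)$ and $H$ contains no $X$-minor.
\end{lemma}

An \emph{$(ac,bd)$-linkage} is a pair of disjoint paths, one from $a$ to $c$ and one from $b$ to $d$. Let $|Z|\geq4$. Let $H$ be a plane graph whose outerface is bounded by a cycle with vertex set $Z$, and whose other faces are bounded precisely by its triangles. Adding a possibly empty clique $Q_T$ to each triangle $T$ of $H$ gives a \emph{$Z$-web}. No four vertices of $Z$ root a $K_4$-minor in a $Z$-web. Otherwise, by Lemma~\ref{lem:expansion}, adding a vertex adjacent to $Z$ in the outerface of $H$ would give a planar graph with a $K_5$-minor.

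The next lemma is the two paths theorem for an arbitrary number of terminals.

\begin{lemma}[\cite{RS9,HP}]\label{lem:twopaths}
For a cyclically ordered set $Z$ of at least four vertices in a graph $G$, either:
\begin{itemize}
\item $G$ contains an $(ac,bd)$-linkage for some $a,b,c,d\in Z$ in this order, or
\item $G$ is a spanning subgraph of a $Z$-web.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[Lemma 7, Theorems 8 and 9]{FW}}]\label{lem:FW3}
Let $X=\{a,b,c,d\}$ be a set of four vertices in a $3$-connected graph $G$.
\begin{enumerate}
\item[(a)] If some cycle contains $a,b,c,d$ in this order, and $G$ contains an $(ac,bd)$-linkage, then $G$ contains an $X$-minor.
\item[(b)] $G$ contains an $X$-minor if and only if it contains a linkage for each of the three pairings of $X$, and if and only if it is not a spanning subgraph of an $X$-web.
\item[(c)] If $G$ is planar, then $G$ contains an $X$-minor if and only if no face contains $X$.
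\end{enumerate}
\end{lemma}

The following two recent results are used only in Section~\ref{sec:7}.

\begin{lemma}[\cite{Dvorak}]\label{lem:Dvorak}
A $5$-connected graph with $n$ vertices and at least $4n-10$ edges contains an $X$-minor for every set $X$ of five vertices.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{K7}}]\label{lem:K7}
There is a constant $N$ such that every $7$-connected graph with at least $N$ vertices and no $K_7$-minor can be made planar by deleting two vertices.
\end{lemma}

\section{The $t$-Connected Case}\label{sec:t}

A separation $(A,B)$ \emph{cuts off} a minor from $X$ if $X\subseteq A$ and some branch set is contained in $B\setminus A$. The minor is \emph{attached} to $X$ if no separation of order less than $|X|$ cuts it off from $X$.

\begin{theorem}\label{thm:attached}
Let $X$ be a set of $t\geq5$ vertices in a graph $G$. If some $K_{2t-3}$-minor in $G$ is attached to $X$, then $G$ contains an $X$-minor.
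\end{theorem}

In a $t$-connected graph, every minor is attached to every set of $t$ vertices. This gives the following corollary for $t\geq5$. For $t=4$ it is the statement in \cite{FW} about 4-connected non-planar graphs, since these are the 4-connected graphs with a $K_5$-minor \cite{Wagner}.

\begin{corollary}\label{cor:t}
For a set $X$ of $t\geq4$ vertices in a $t$-connected graph $G$, either:
\begin{itemize}
\item $G$ contains an $X$-minor, or
\item $G$ contains no $K_{2t-3}$-minor.
\end{itemize}
\end{corollary}

The proof of Theorem~\ref{thm:attached} has two stages. The first is the contraction argument of Robertson and Seymour \cite{RS13}, which simplifies the graph beyond a separation of order $t$. The second exploits the part of the minor between this separation and $X$, which their argument discards.

Let $|X|=t$. An \emph{$X$-reduction} of $G$ is obtained by deleting vertices outside $X$ and contracting edges with at most one end in $X$. A contracted vertex belongs to $X$ if one of its ends did. If an $X$-reduction of $G$ contains an $X$-minor, then so does $G$. A minor is \emph{spanning} if every vertex is in a branch set.

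A \emph{funnel} of size $n$ consists of an $X$-reduction $F$ of $G$, a spanning $K_n$-minor in $F$, and a non-empty set $P\subseteq V(F)\setminus X$ with neighbourhood $Y$, such that:
\begin{enumerate}
\item[(F1)] each vertex of $P$ is a branch set by itself;
\item[(F2)] $|Y|=t$, and $F-P$ contains $t$ disjoint paths from $X$ to $Y$;
\item[(F3)] each $Z\subseteq Y$ has at least $\min\{|Z|,|P|\}$ neighbours in $P$.
\end{enumerate}

\begin{lemma}\label{lem:funnel}
If $n>t$ and some $K_n$-minor in $G$ is attached to $X$, then there is a funnel of size $n$.
\end{lemma}

\begin{proof}
Consider an $X$-reduction $F$, a spanning $K_n$-minor $\BB$ in $F$, and a separation $(A,B)$ of order $t$ that cuts off $\BB$ from $X$. Call a separation $(A',B')$ \emph{inner} if $A\subseteq A'$ and $B'\subseteq B$, and $B'\setminus A'$ contains a branch set. We require that:
\begin{enumerate}
\item[(i)] $F[A]$ contains $t$ disjoint paths from $X$ to $Y:=A\cap B$, and
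\item[(ii)] every inner separation has order at least $t$.
\end{enumerate}
These requirements can be met. Some branch set of the given minor avoids $X$, and the minor is attached to $X$, so the component of $G$ containing the minor contains $X$. Let $F$ be this component, grow the branch sets until they cover it, and take $(A,B):=(X,V(F))$. Among all choices satisfying (i) and (ii), fix one with $|B|$ minimum.

We claim that every inner separation $(A',B')$ with $A'\neq A$ has order greater than $t$. Suppose that its order is $t$. If $(C,D)$ is a separation of $F[B\cap A']$ with $Y\subseteq C$ and $A'\cap B'\subseteq D$, then $(A\cup C,D\cup B')$ is an inner separation of the same order. So by (ii) and Menger's Theorem, $F[B\cap A']$ contains $t$ disjoint paths from $Y$ to $A'\cap B'$. Thus $(A',B')$ satisfies (i) and (ii). Since $|B'|<|B|$, this is a contradiction, and the claim follows.

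Let $P:=B\setminus A$. Suppose that some $v\in P$ has a neighbour $u$ in the same branch set. Then $u\in B$. Contract $uv$ into $u$, and consider the separation $(A,B\setminus\{v\})$. It cuts off the resulting minor and satisfies (i). By minimality it has an inner separation of order less than $t$. Restore $v$, placing it on each side that contains $u$. This gives an inner separation of $F$, which either has order less than $t$, or has order $t$ and has $v$ on both sides. This contradicts (ii) or the claim. Hence (F1) holds.

Let $Z\subseteq Y$, and let $Q$ be the set of vertices in $P$ with no neighbour in $Z$. If $Q\neq\emptyset$, then $(V(F)\setminus Q,B\setminus Z)$ is an inner separation of order $t-|Z|+|P\setminus Q|$, so $|P\setminus Q|\geq|Z|$. This proves (F3). In particular $Y$ is the neighbourhood of $P$, and (i) gives (F2).
\end{proof}

Given a funnel, let $p:=|P|$ and $g:=n-p$. Then $P$ is a clique. The other $g$ branch sets partition $F-P$, so $F-P$ is connected. Each of them is adjacent to $P$ and therefore meets $Y$. Thus $g\leq t$.

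A vertex $y\in Y$ is \emph{full} if it is the only vertex of $Y$ in its branch set. A full vertex is adjacent to all of $P$. By (F2) there are disjoint connected sets $L_y$ ($y\in Y$) in $F-P$, where $L_y$ contains $y$ and one vertex of $X$. We call any such sets \emph{lanes}.

\begin{lemma}\label{lem:finish}
If, for some choice of lanes, there is a set $K$ of at least $t-p$ full vertices whose lanes are pairwise adjacent, then $F$ contains an $X$-minor.
\end{lemma}

\begin{proof}
Since $|Y\setminus K|\leq p$, by (F3) and Hall's Theorem we can match $Y\setminus K$ into $P$. Add to each lane $L_y$ with $y\notin K$ the vertex matched to $y$. The added vertices are adjacent to each other and to every vertex of $K$. So we obtain an $X$-minor.
\end{proof}

We record the easy case for use in Section~\ref{sec:red}.

\begin{lemma}\label{lem:easy}
Let $|X|=t\geq2$ and $n\geq2t-1$. If some $K_n$-minor in $G$ is attached to $X$, then $G$ contains an $X$-minor that uses no edge with both ends in $X$.
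\end{lemma}

\begin{proof}
Take a funnel of size $n$. Either $p\geq t$, or $p=t-1$ and $g=t$, in which case every vertex of $Y$ is full. So Lemma~\ref{lem:finish} applies with $|K|\leq1$. The resulting minor uses only edges within lanes and edges incident to $P$. None of these, and no contracted edge, has both ends in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attached}]
By Lemma~\ref{lem:funnel} there is a funnel of size $2t-3$. Choose one with $|V(F)|$ minimum. Thus $p+g=2t-3$. If $g\leq t-3$, then Lemma~\ref{lem:finish} applies with $K=\emptyset$. If $g=t-2$, then $2g>t$, so some vertex of $Y$ is full, and Lemma~\ref{lem:finish} applies with $|K|=1$. Now assume that $g\in\{t-1,t\}$.

Let $J:=F-P$. An edge of $J$ is \emph{internal} if its ends are in the same branch set. If no edge is internal, then $J$ is complete and we are done. By (F2), every separation $(C,D)$ of $J$ with $X\subseteq C$ and $Y\subseteq D$ has order at least $t$. Call it \emph{tight} if its order is $t$.

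Every internal edge $uv$ has both ends in $C\cap D$ for some tight separation $(C,D)$. If $u,v\in X$, take $(X,V(J))$. If $u,v\in Y$, take $(V(J),Y)$. Otherwise contracting $uv$ preserves (F1) and (F3), so by minimality $J/uv$ does not contain $t$ disjoint paths from $X$ to $Y$. Menger's Theorem gives a separation of $J/uv$ of order less than $t$ between $X$ and $Y$. Undoing the contraction gives the required tight separation.

Choose a tight separation $(C,D)$ such that $Z:=C\cap D$ contains both ends of an internal edge, with $|C|$ maximum. Let $S:=D\setminus C$. We claim that each vertex of $S$ is a branch set by itself. Otherwise there is an internal edge $uv$ with $v\in S$, and hence $u\in D$. Let $(C',D')$ be tight with $u,v\in C'\cap D'$. The orders of $(C\cup C',D\cap D')$ and $(C\cap C',D\cup D')$ sum to $2t$, so both are tight. The first has $u$ and $v$ on both sides, and $v\in C'\setminus C$. This contradicts the choice of $(C,D)$, and proves the claim.

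Every branch set in $J$ meets $Y$, so $S=Y\setminus Z$. Let $d:=|S|=|Z\setminus Y|$. Call a vertex of $Y$ \emph{clean} if it is the only vertex of $D$ in its branch set. The vertices of $S$ are clean. Every clean vertex is full, and at most $d$ full vertices are not clean. A vertex $s\in S$ is adjacent to every other branch set, and its neighbours in $J$ lie in $D$. Therefore
\begin{equation}\label{eq:clean}
\text{each vertex of $S$ is adjacent to every other clean vertex.}
\end{equation}

\begin{itemize}
\item Suppose that $g=t-1$, so $p=t-2$: Two vertices $a,b\in Y$ are in the same branch set, and the vertices of $W:=Y\setminus\{a,b\}$ are full. Since $J$ is connected, we may choose lanes that partition $V(J)$. By Lemma~\ref{lem:finish} we may assume that no two of the lanes $L_w$ ($w\in W$) are adjacent. There are at least $\max\{d,t-2-d\}\geq2$ clean vertices, all in $W$. So $d=0$ by \eqref{eq:clean}. Thus $Z=Y$, and the internal edge in $Z$ is $ab$.

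Let $P_a$ be the set of vertices in $P$ not adjacent to $a$. Let $W_a$ be the set of $w\in W$ such that $L_w$ is adjacent to $L_a$. Define $P_b$ and $W_b$ in the same way. Every vertex of $P$ is adjacent to $a$ or $b$, so $P_a\cap P_b=\emptyset$. Since $J$ is connected, $W_a\cup W_b=W$. Hence
\[
|W_a|+|W_b|\geq t-2\geq|P_a|+|P_b|.
\]
If one of $W_a,W_b$ is empty, then the other has size $t-2$. So by symmetry we may assume that $|W_a|\geq\max\{1,|P_a|\}$.

Fix $w\in W_a$, and distribute $P$ among the $t-2$ lanes other than $L_a$ and $L_w$, one vertex to each, as follows. Give $L_b$ a vertex of $P_a$ if there is one, and otherwise any neighbour of $b$ in $P$. Give the rest of $P_a$ to lanes indexed by $W_a\setminus\{w\}$, and distribute the remaining vertices arbitrarily. The enlarged lanes are connected, pairwise adjacent, and adjacent to $w$. The lane $L_a$ is adjacent to $L_w$ and to each lane that received a vertex of $P_a$. Every other enlarged lane received a neighbour of $a$. So we have an $X$-minor.

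\item Suppose that $g=t$, so $p=t-3$: Every vertex of $Y$ is full. Thus $Z\neq Y$ and $d\geq1$. There are at least $\max\{d,t-d\}\geq3$ clean vertices. If $d\geq2$, then by \eqref{eq:clean} two vertices of $S$ and a third clean vertex form a triangle, and Lemma~\ref{lem:finish} applies.

Now assume that $S=\{s\}$ and $Z\setminus Y=\{z\}$. The internal edge in $Z$ is $zy_0$ for some $y_0\in Y\setminus\{s\}$, and every vertex of $Y\setminus\{y_0\}$ is clean. Since $s\notin X$ and $z$ is the only possible neighbour of $s$ in $J-Y$, the path in (F2) that ends at $s$ ends with the edge $zs$. So $J-s$ contains $t$ disjoint paths from $X$ to $Z$. Moreover $J-s$ is connected, being a union of branch sets. Grow these paths to a partition of $J-s$ into connected sets $R_y$ ($y\in Z$), where $y\in R_y$.

The set $R_z\cup\{s\}$ and the sets $R_y$ ($y\neq z$) are lanes. The first is adjacent to all the others, by \eqref{eq:clean} and the edge $zy_0$. If two of the others are adjacent, then Lemma~\ref{lem:finish} applies with $|K|=3$. Otherwise, since $J-s$ is connected, $R_z$ itself is adjacent to every other $R_y$. Choose two clean vertices $y_1,y_2\neq s$. Add $s$ to $R_{y_1}$, making it adjacent to $R_{y_2}$. Add one vertex of $P$ to each of the $t-3$ sets $R_y$ with $y\notin\{z,y_1,y_2\}$. Every vertex of $P$ is adjacent to all of $Y$, so we have an $X$-minor.\qedhere
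\end{itemize}
\end{proof}

\section{The 7-Connected Case}\label{sec:7}

\begin{theorem}\label{thm:7}
There is a constant $N$ such that every $7$-connected graph with at least $N$ vertices contains an $X$-minor for every set $X$ of five vertices.
\end{theorem}

\begin{proof}
Take $N$ from Lemma~\ref{lem:K7}, and let $G$ be 7-connected with $n\geq N$ vertices. If $G$ has a $K_7$-minor, apply Corollary~\ref{cor:t} with $t=5$. Otherwise $G-S$ is planar for some set $S$ of two vertices, and
\[
|E(G)|\geq\sum_{v\notin S}\deg_G(v)-|E(G-S)|\geq7(n-2)-\bigl(3(n-2)-6\bigr)=4n-2.
\]
So Lemma~\ref{lem:Dvorak} applies.
\end{proof}

The connectivity is optimal, by an example from \cite{Dvorak}. Take an arbitrarily large 5-connected plane graph with four vertices $a,b,c,d$ on one face, and add a vertex $e$ adjacent to every vertex. The result is 6-connected, and by Lemma~\ref{lem:FW3}(c) it contains no $\{a,b,c,d,e\}$-minor.

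\section{The 3-Connected Case}\label{sec:3}

We now allow a choice of roots. Let $M$ be a matroid on $V(G)$. An \emph{$M$-rooted $K_4$-minor} is an $X$-minor for some independent set $X$ of size four. For example, if $M$ is the transversal matroid of sets $S_1,\dots,S_4$, then we are asking for a $K_4$-minor whose $i$th branch set meets $S_i$. If there is no $M$-rooted $K_4$-minor, then Lemma~\ref{lem:FW3}(b) provides a separate web for each independent set of size four. We show that a single web serves for all of them.

\begin{theorem}\label{thm:3}
Let $G$ be a $3$-connected graph, let $M$ be a matroid of rank at least $4$ on $V(G)$, and let $Z$ be the set of non-loops of $M$. Then exactly one of the following holds:
\begin{itemize}
\item $G$ contains an $M$-rooted $K_4$-minor, or
\item $G$ is a spanning subgraph of a $Z$-web.
\end{itemize}
\end{theorem}

Call a set of vertices \emph{flat} if no four of them root a $K_4$-minor.

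\begin{proof}
We have seen that the two outcomes exclude each other. Assume that every independent set of size four is flat, and let $I$ be one of them.

We first show that $Z$ is flat. Let $U$ be flat with $I\subseteq U\subseteq Z$, and let $d\in Z\setminus U$. By the augmentation axiom, $I$ contains a triple $T$ such that $T\cup\{d\}$ is independent, and hence flat. For each $e\in U\setminus T$ the set $T\cup\{e\}$ is also flat, so $T\cup\{d,e\}$ is flat by Lemma~\ref{lem:exchange} below. Thus $T\cup\{d\}$ remains flat when one vertex of $T$ is exchanged for another vertex of $U$. Repeated exchanges reach every triple in $U$, so $U\cup\{d\}$ is flat. By induction $Z$ is flat.

Next we find a cycle through $Z$, as in \cite{FW,GNK}. Let $C$ be a cycle with as many vertices of $Z$ as possible, and suppose that $d\in Z\setminus V(C)$. Take three paths from $d$ to $C$ that meet only at $d$. Their ends divide $C$ into three arcs. If some arc has no internal vertex in $Z$, then rerouting it through $d$ contradicts the choice of $C$. Otherwise $d$ and an internal vertex in $Z$ from each arc root a $K_4$-minor, which is also a contradiction.

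Order $Z$ along $C$. By Lemma~\ref{lem:FW3}(a) the first outcome of Lemma~\ref{lem:twopaths} does not occur. So $G$ is a spanning subgraph of a $Z$-web.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $X$ be a set of five vertices in a $3$-connected graph $G$. If two of the $4$-element subsets of $X$ are flat, then $X$ is flat.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. First suppose that some set $D$ with $|D|\geq2$ and $|D\cap X|\leq1$ has at most three neighbours. Some vertex of $X$ is outside $D\cup N(D)$. So $N(D)=\{u,v,w\}$ has size three, and each component of $G-N(D)$ is adjacent to each of $u,v,w$. Choose $z\in D$, in $X$ if possible, and let $G_D:=G[D\cup N(D)]$. Form $G'$ by deleting $D\setminus\{z\}$ and joining $z$ to $u,v,w$. Also add the edge $vw$ if $G_D$ contains a $(zu,vw)$-linkage, and treat $uv$ and $uw$ in the same way.

We claim that $G'$ is 3-connected. Suppose that $G'-S$ is disconnected, where $|S|\leq2$. Since $G$ is 3-connected, each component of $G'-S$ meets $\{z,u,v,w\}$. Hence $z\in S$. None of $u,v,w$ is in $S$, since a component of $G-D-N(D)$ would join the other two. So some component of $G'-S$ contains exactly one of them, say $u$. A shortest path in $G-S$ from $u$ to $\{v,w\}$ then has its interior in $D\setminus\{z\}$. Take three paths in $G_D$ from $z$ to $u,v,w$ that meet only at $z$. The shortest path has a subpath that joins the first of these to another, say the second, and is otherwise disjoint from all three. This gives a $(zw,uv)$-linkage in $G_D$. So $uv\in E(G')$, which is a contradiction.

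We also claim that $G$ and $G'$ admit linkages for the same pairings of four vertices of $X$. Consider such a linkage in either graph. If $z$ is not an end, then only a path containing two of $u,v,w$ can use $D$ or an added edge. There is at most one such path. Between its first and last vertices in $N(D)$, it can be rerouted through $z$ in $G'$, or through $D$ in $G$. Now suppose that one path starts at $z$, and say $u$ is its last vertex in $N(D)$. If the other path uses neither $D$ nor an added edge, then we reroute only the part from $z$ to $u$. Otherwise the other path passes from $v$ to $w$ through $D$ or along the added edge $vw$. Then we exchange a $(zu,vw)$-linkage in $G_D$ with the edges $zu$ and $vw$ of $G'$. This proves the claim. By Lemma~\ref{lem:FW3}(b), the same subsets of $X$ are flat in $G$ and in $G'$, and we are done by induction.

Now assume that there is no such set $D$. By Lemma~\ref{lem:FW3}(b), $G$ is a spanning subgraph of a web whose outerface consists of four vertices of $X$. Each clique $Q_T$ has at most three neighbours and contains at most one vertex of $X$. So $|Q_T|\leq1$, and $G$ is planar. By Lemma~\ref{lem:FW3}(c), each of the two flat subsets lies on a face. Distinct faces of a 3-connected planar graph share at most two vertices. So $X$ lies on one face, and is flat.
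\end{proof}

\section{Reductions}\label{sec:red}

The two lemmas of this section remove the connectivity assumptions.

\begin{lemma}\label{lem:cut}
Let $X$ be a set of $t\geq5$ vertices in a graph $G$ that contains a $K_{2t-3}$-minor but no $X$-minor. Then $G$ has a separation $(A,B)$ of order less than $t$, with $X\subseteq A\neq V(G)$, such that $G[B]$ contains an $(A\cap B)$-minor.
\end{lemma}

\begin{proof}
Choose a separation $(A,B)$ of minimum order $k$ that cuts off the given minor from $X$. By Theorem~\ref{thm:attached}, $k<t$. The result is trivial if $k\leq1$, so assume that $k\geq2$. Let $Y:=A\cap B$, and form $G'$ from $G[B]$ by making $Y$ a clique.

Every branch set meets $B$, and those that also meet $A$ meet $Y$. So the intersections of the branch sets with $B$ form a $K_{2t-3}$-minor in $G'$. If $(A',B')$ cuts off this minor from $Y$ in $G'$, then $(A\cup A',B')$ has the same order and cuts off the original minor from $X$ in $G$. So the minor in $G'$ is attached to $Y$. Since $2t-3\geq2k-1$, Lemma~\ref{lem:easy} gives a $Y$-minor in $G'$ that uses none of the added edges.
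\end{proof}

Suppose that $S\subseteq V(G)$ and each component of $G-S$ has at most two neighbours. The \emph{torso} of $S$ is obtained from $G[S]$ by making the neighbourhood of each such component a clique. A 3-connected torso is called a \emph{$3$-block} of $G$. These are the 3-connected pieces in Tutte's decomposition of the blocks of $G$.

Let $\Gamma$ be a 3-block of $G$, and let $M$ be a matroid on $V(G)$. Declare $I\subseteq V(\Gamma)$ to be independent if $G$ contains $|I|$ disjoint paths from an independent set of $M$ to $I$, each meeting $V(\Gamma)$ only in its last vertex. This defines a matroid $M_\Gamma$, since a matroid induces a matroid through any directed graph \cite{Brualdi,Mason}. Here the directed graph has both orientations of each edge of $G$, except for the arcs with tail in $V(\Gamma)$.

\begin{lemma}\label{lem:block}
$G$ contains an $M$-rooted $K_4$-minor if and only if some $3$-block $\Gamma$ contains an $M_\Gamma$-rooted $K_4$-minor.
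\end{lemma}

\begin{proof}
Suppose that $\Gamma$ contains such a minor, and fix four paths showing that its roots are independent. For each component $D$ of $G-V(\Gamma)$ with $N(D)\neq\emptyset$, partition $D\cup N(D)$ into connected sets, one for each vertex of $N(D)$. Do this so that each of the four paths that meets $D$ lies in one part. If there are two parts, then they are adjacent. Contracting the parts gives $\Gamma$ and contracts each path into its last vertex. So the minor lifts to an $M$-rooted $K_4$-minor in $G$.

Conversely, take an $M$-rooted $K_4$-minor in $G$. Let $S$ be a minimal set that meets every branch set and is such that each component of $G-S$ has at most two neighbours. Let $\Gamma$ be its torso. A branch set that meets a component of $G-S$ also meets its neighbourhood. So the intersections of the branch sets with $S$ form a $K_4$-minor in $\Gamma$.

Suppose that $\Gamma$ has a separation $(A,B)$ of order at most two with $A,B\neq S$. Some branch set of this minor avoids $A\cap B$, and lies in $A\setminus B$, say. Then every branch set meets $A$. Each component of $G-A$ either is a component of $G-S$ or has all its neighbours in $A\cap B$. This contradicts the minimality of $S$. So $\Gamma$ is a 3-block. Shortest paths within the branch sets from the roots to $S$ show that the minor in $\Gamma$ is $M_\Gamma$-rooted.
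\end{proof}

\section{Obstructions}

The following graphs show that $2t-3$ cannot be lowered. For $t\geq4$, let $G_t$ consist of a path $x,u_1,\dots,u_{t-1},y$, an independent set $W$ of $t-2$ vertices, and a clique $Q$ of $t-4$ vertices. Join each $u_i$ to all of $W$, and join each vertex of $Q$ to all of $W\cup\{u_1,u_2\}$. Let $X_t:=W\cup\{x,y\}$.

\begin{lemma}\label{lem:sharp}
$G_t$ contains a $K_{2t-4}$-minor but no $X_t$-minor. From each vertex outside $X_t$ there are $t$ paths to $X_t$ that meet only at that vertex.
\end{lemma}

\begin{proof}
Contract $u_3,\dots,u_{t-1}$ into distinct vertices of $W$. Then $W\cup Q\cup\{u_1,u_2\}$ is a clique of size $2t-4$.

Every $xy$-path in $G_t-W$ contains all the vertices $u_i$. So in an $X_t$-minor they all belong to the branch sets of $x$ and $y$. At most $t-4$ of the other $t-2$ branch sets meet $Q$. Hence two branch sets are single vertices of $W$, and these are not adjacent.

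For $u_i$, use its edges to $W$ and the two halves of the path. For a vertex of $Q$, use its edges to $W$, and go through $u_1$ to $x$ and through $u_2$ to $y$.
\end{proof}

The graph $G_t$ is not $t$-connected. For $t=5$ this can be repaired, so Corollary~\ref{cor:t} is also exact in the case that we used in Section~\ref{sec:7}.

\begin{lemma}\label{lem:sharp5}
There is a $5$-connected graph that contains a $K_6$-minor, and has five vertices that do not root a $K_5$-minor.
\end{lemma}

\begin{proof}
Let $\Pi$ be a 5-connected plane graph with a face $(w_1,a,b,c,w_3,y,w_2,x)$, such as the snub octagonal antiprism. Let $G:=\Pi\cup G_5$, where $W=\{w_1,w_2,w_3\}$ and the two graphs share exactly the vertices of $X_5$. By Lemma~\ref{lem:sharp}, $G$ is 5-connected and contains a $K_6$-minor.

Suppose that $G$ contains a $\{w_1,a,b,c,w_3\}$-minor. Then there is an $ac$-path $R$ such that $G-V(R)$ contains a $\{w_1,b,w_3\}$-minor. In particular, some path in $\Pi-V(R)$ joins $b$ to $X_5$. By planarity $R$ is not contained in $\Pi$, so it contains at least two of $x,w_2,y$. Let $R_a$ and $R_c$ be the subpaths of $R$ from $a$ and from $c$ to the nearest of these vertices. They lie in $\Pi$, and the path from $b$ must reach $X_5$ strictly between their ends. So $R_a$ ends at $x$, $R_c$ ends at $y$, and $w_2\notin V(R)$. The rest of $R$ therefore lies in $G_5$ and contains $u_1,\dots,u_4$.

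The paths $R_a$ and $R_c$ separate $w_1,b,w_3$ from each other in $\Pi$. So these vertices are in distinct components of $G-V(R)-Q$. Since $|Q|=1$, they do not root a $K_3$-minor in $G-V(R)$, which is a contradiction.
\end{proof}

\section{Main Theorems}

\begin{theorem}\label{thm:MainT}
For every set $X$ of $t\geq4$ vertices in a graph $G$, exactly one of the following holds:
\begin{itemize}
\item $G$ contains an $X$-minor, or
\item $G$ is a spanning subgraph of a $t$-expansion of a $K_{2t-3}$-minor-free graph $H$, where $X\subseteq V(H)$ and $H$ contains no $X$-minor.
\end{itemize}
For every $t\geq4$, this is false with $2t-4$ in place of $2t-3$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:expansion} the outcomes exclude each other. Assume that $G$ contains no $X$-minor. For $t=4$, Lemma~\ref{lem:FW} gives the second outcome. For $t\geq5$ we use induction on $|V(G)|$. If $G$ has no $K_{2t-3}$-minor, take $H:=G$. Otherwise take $(A,B)$ from Lemma~\ref{lem:cut}, let $Y:=A\cap B$, and form $G'$ from $G[A]$ by making $Y$ a clique. Since $G[B]$ contains a $Y$-minor, an $X$-minor in $G'$ would give one in $G$. So by induction $G'$ is a spanning subgraph of a $t$-expansion $H^+$ of a suitable graph $H$. As $Y$ is a clique of $H^+$ and $|Y|<t$, we have $Y\subseteq T\cup Q_T$ for some clique $T$ of $H$ with $|T|<t$. Adding $B\setminus A$ to $Q_T$ gives the second outcome for $G$.

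Finally, suppose that $G_t$ is a spanning subgraph of a $t$-expansion of a graph $H$ with $X_t\subseteq V(H)$. Each $Q_T$ is separated from $X_t$ by fewer than $t$ vertices, so it is empty by Lemma~\ref{lem:sharp}. Thus $H$ contains $G_t$, and so it has a $K_{2t-4}$-minor.
\end{proof}

\begin{theorem}\label{thm:MainM}
For every graph $G$ and every matroid $M$ on $V(G)$, exactly one of the following holds:
\begin{itemize}
\item $G$ contains an $M$-rooted $K_4$-minor, or
\item for each $3$-block $\Gamma$ of $G$, either $M_\Gamma$ has rank at most $3$, or $\Gamma$ is a spanning subgraph of a $Z$-web, where $Z$ is the set of non-loops of $M_\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:block}, the first outcome fails if and only if no 3-block $\Gamma$ contains an $M_\Gamma$-rooted $K_4$-minor. There is no such minor if $M_\Gamma$ has rank at most 3. Otherwise apply Theorem~\ref{thm:3}.
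\end{proof}

When $M$ has a single basis, of size four, Theorem~\ref{thm:MainM} is the characterisation of \cite{FW} stated in terms of 3-blocks.

\section{Open Problems}\label{sec:open}

For $t\geq5$, Theorem~\ref{thm:MainT} determines how large a complete minor the graphs $H$ may need to contain, but it does not list these graphs. We have not obtained an explicit characterisation for five roots, nor removed the size assumption from Theorem~\ref{thm:7}. We also do not know whether Corollary~\ref{cor:t} is exact for $t\geq6$.

We conjecture that every 6-connected graph with a $K_6$-minor contains a $K_5$-minor rooted at any five vertices. Lemma~\ref{lem:sharp5} shows that 5-connectivity is not enough. By the theorem of Kawarabayashi, Norine, Thomas and Wollan \cite{KNTW}, the conjecture would imply that every sufficiently large 6-connected obstruction can be made planar by deleting one vertex.

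\end{document}
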